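\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\OPT}{\mathrm{opt}}
\newcommand{\FOPT}{\mathrm{fopt}}

\title{Average Sensitivity of the Knapsack Problem:\\ A Short Proof of the Tight Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A resource allocation is easier to rely on if it changes little when one candidate drops out.
Average sensitivity measures this change as the expected number of items that enter or leave the output when a random item is deleted from the input.
Kumabe and Yoshida (ESA'22) gave a fully polynomial-time $(1-\epsilon)$-approximation algorithm for the knapsack problem with average sensitivity $O(\epsilon^{-1}\log\epsilon^{-1})$, together with a lower bound of $\Omega(\epsilon^{-1})$.

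We give a short, self-contained proof of their upper bound, which also improves it to the optimal $O(\epsilon^{-1})$.
The algorithm is the classical scheme of Ibarra and Kim with a random scale and a random stopping rule: low-value items are made available in order of efficiency until the attainable value is within a random tolerance of its maximum.
It runs in $O(n\log n+n\epsilon^{-2})$ time on $n$ items, and its approximation guarantee holds with probability one.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

The \emph{knapsack problem} asks how best to spend a limited budget.
An instance consists of a weight limit $W>0$ and a set $V$ of $n$ items, where item $i$ has weight $0<w(i)\leq W$ and value $v(i)>0$.
Write $w(S)$ and $v(S)$ for the total weight and value of $S\subseteq V$.
We call $S$ \emph{feasible} if $w(S)\leq W$, and we seek a feasible set of maximum value.

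When the list of items is unreliable, one wants a solution that is not only good but also insensitive to the loss of an item.
This is captured by \emph{average sensitivity}~\cite{MY19,VY21}.
For a randomized algorithm, let $\mathcal{A}$ and $\mathcal{A}^i$ be its output distributions on $(V,W)$ and $(V\setminus\{i\},W)$.
Their \emph{earth mover's distance} $\EM(\mathcal{A},\mathcal{A}^i)$ is the minimum of $\E|S\triangle S^i|$ over all couplings of $S\sim\mathcal{A}$ and $S^i\sim\mathcal{A}^i$, where $\triangle$ denotes the symmetric difference.
The average sensitivity on $(V,W)$ is defined as
\[
    \frac{1}{n}\sum_{i\in V}\EM(\mathcal{A},\mathcal{A}^i).
\]

The main theorem of Kumabe and Yoshida~\cite{KY22} states that approximation ratio $1-\epsilon$ and average sensitivity $O(\epsilon^{-1}\log\epsilon^{-1})$ can be achieved together, in time polynomial in $n$ and $\epsilon^{-1}$.
They also proved that every $(1-\epsilon)$-approximation algorithm has average sensitivity $\Omega(\epsilon^{-1})$ on some instance.

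\subsection{Our Contributions}

We give a simpler proof of their main theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1)$, the knapsack problem has a randomized algorithm that always outputs a feasible set of value at least $1-\epsilon$ times the optimum, runs in $O(n\log n+n\epsilon^{-2})$ time, and has average sensitivity at most $36\epsilon^{-1}+3$.
\end{theorem}

For $\epsilon\geq 1$, the empty set suffices.
As in~\cite{KY22}, weights and values are arbitrary reals. We charge unit time for an arithmetic operation, for rounding down, and for a uniform sample from an interval.
Theorem~\ref{thm:main} and the lower bound of~\cite{KY22} show that the best possible average sensitivity is $\Theta(\epsilon^{-1})$.

The proof in~\cite{KY22} splits the items into large and small ones at a random value threshold, and then builds three further randomized components.
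The small items are packed greedily under a random weight limit.
The large items are selected from a list of candidate sets by the exponential mechanism, which is the source of the logarithmic factor.
Finally, an outer layer that rounds values at a random scale makes the running time polynomial.
Each component needs its own approximation analysis and its own sensitivity analysis.

We keep the random split and replace the three components by one stopping rule on top of a standard dynamic program.
Under this rule, a small item is output exactly when a uniform random number is below the difference of two optimal values.
Its stability thus follows from the stability of optimal \emph{values}, which is easy to prove.
The choice of the large items need not be stable at all.

\subsection{Related Work}

\subsubsection{Knapsack Problem}

Dantzig~\cite{Dan57} solved the fractional relaxation by the greedy algorithm.
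The first fully polynomial-time approximation scheme, due to Ibarra and Kim~\cite{IK75}, rounds the values of the large items, tabulates the lightest set for each rounded value, and fills the remaining capacity greedily with small items.
We use their rounding and their table.

\subsubsection{Average Sensitivity}

Average sensitivity originates in the work of Murai and Yoshida~\cite{MY19} on network centralities and of Varma and Yoshida~\cite{VY21} on graph algorithms.
For knapsack instances with integer weights, a bound of $O(\epsilon^{-1}\log^3(nW))$ follows from a general method for dynamic programming~\cite{KY22dp}.

The closest work is~\cite{KY22}, which contains the only earlier proof we know of a bound independent of $n$ and $W$.
We borrow from it the random value threshold and its coupling (Lemma~\ref{lem:threshold}), the use of a deletion inequality (Lemma~\ref{lem:deletion}, shown there for the fractional optimum), and the idea of counting changes one small item at a time.
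We include proofs of everything borrowed.
The deletion inequality is an instance of the self-bounding property of maxima of non-negative additive functions (see~\cite{Von10}). Goemans and Pan~\cite{GP26} recently used a stronger version for the integral knapsack problem to obtain contention resolution schemes.
The new ingredient here is the stopping rule.

\subsubsection{Differential Privacy}

The exponential mechanism used in~\cite{KY22} was introduced for differential privacy by McSherry and Talwar~\cite{MT07}.
Stopping when a sequence first crosses a noisy threshold is also familiar in that area, as the sparse vector technique (see~\cite{DR14}).
Our rule has this form, but we add no noise to the sequence and use no result on privacy.

\subsection{Organization}

Section~\ref{sec:prelim} records two standard facts.
Section~\ref{sec:fpras} describes the algorithm and proves Theorem~\ref{thm:main}.

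\section{Basic Facts about the Knapsack Problem}\label{sec:prelim}

The \emph{efficiency} of item $i$ is $v(i)/w(i)$.
As in~\cite{KY22}, ties in efficiency are broken by fixed item identifiers, so a deletion preserves the relative order of the other items.

For $U\subseteq V$ and $B\geq 0$, let $\FOPT(U,B)$ be the maximum of $\sum_{i\in U}v(i)x(i)$ over $x\in[0,1]^U$ with $\sum_{i\in U}w(i)x(i)\leq B$.
We abbreviate $\FOPT(U,W)$ to $\FOPT(U)$, and write $\OPT(U)$ for the maximum value of a feasible subset of $U$.

\begin{lemma}[\cite{Dan57}]\label{lem:greedy}
The value $\FOPT(U,B)$ is attained by the following greedy solution: take whole items in non-increasing order of efficiency while they fit, and fill the remaining capacity with a fraction of the next item, if there is one.
\end{lemma}

For $B=W$, the whole items form a feasible set, and so does the next item alone.
Hence $\OPT(U)\leq\FOPT(U)\leq 2\,\OPT(U)$.

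For a function $h$ on the subsets of $V$, let $\partial_i h(U)=h(U)-h(U\setminus\{i\})$. This is zero if $i\notin U$.

\begin{lemma}\label{lem:deletion}
Give each item $i$ a profit $p(i)\geq 0$ and a domain $D_i$, which is either $\{0,1\}$ or $[0,1]$. Let
\[
    h(U)=\max\Bigl\{\sum_{i\in U}p(i)x(i) : \sum_{i\in U}w(i)x(i)\leq W,\ x(i)\in D_i \text{ for all } i\in U\Bigr\}.
\]
Then, for every $U\subseteq V$, we have $\partial_i h(U)\geq 0$ for all $i$, and $\sum_{i\in V}\partial_i h(U)\leq h(U)$.
\end{lemma}
\begin{proof}
Let $x$ attain $h(U)$, and let $i\in U$.
Every solution for $U\setminus\{i\}$ extends by zero to a solution for $U$, and $x$ restricts to a solution for $U\setminus\{i\}$.
Hence $0\leq\partial_i h(U)\leq p(i)x(i)$. Summing over $i\in U$ gives the claim.
\end{proof}

\section{FPRAS}\label{sec:fpras}

We present a fully polynomial-time randomized approximation scheme (FPRAS) with ratio $1-9\epsilon$, and rescale $\epsilon$ at the end.
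Throughout this section, $0<\epsilon<1/9$ and $F=\FOPT(V)$.
On an instance with no items, the algorithm returns the empty set.

\subsection{Technical Overview and Algorithm Description}

Given a threshold $c>0$, call an item \emph{large} if its value exceeds $c$ and \emph{small} otherwise, and let $L$ be the set of large items.
We will have $c\geq\epsilon F$, so a feasible set contains at most $\epsilon^{-1}$ large items, and we can afford to replace all of them after every deletion.
The difficulty is that different sets of large items leave different amounts of room.
If that room is filled greedily, a change of large items can move a great many small items.
We therefore decide on the small items first, looking only at optimal values, and choose the large items last.

To make these optimal values computable, let $\hat v(i)$ be $v(i)$ rounded down to a multiple of $\epsilon c$ for each $i\in L$.
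Since $v(i)>c$, we have $(1-\epsilon)v(i)\leq\hat v(i)\leq v(i)$.
Writing $\hat v(R)=\sum_{i\in R}\hat v(i)$, we define for $U\subseteq V$
\begin{align}
    g(U)=\max_{R\subseteq U\cap L,\ w(R)\leq W}\Bigl(\hat v(R)+\FOPT\bigl(U\setminus L,\,W-w(R)\bigr)\Bigr).\label{eq:g}
\end{align}
This is the optimal value for $U$ when large items are rounded and indivisible, while small items are divisible.
In particular, Lemma~\ref{lem:deletion} applies to $g$, and
\begin{align}
    (1-\epsilon)\OPT(U)\leq g(U)\leq\FOPT(U)\leq F.\label{eq:sandwich}
\end{align}

Algorithm~\ref{alg:main} starts from $L$ and makes the small items available in order of efficiency.
It stops as soon as $g$ is within a random tolerance of $g(V)$, and keeps all the small items that precede the last one made available.

\begin{algorithm}[ht]
\caption{A $(1-9\epsilon)$-approximation algorithm with average sensitivity $O(\epsilon^{-1})$}\label{alg:main}
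Draw $c\in[\epsilon\cdot\FOPT(V),\,2\epsilon\cdot\FOPT(V)]$ and $\theta\in[0,1]$ uniformly and independently\;\label{line:sample}
Name the small items $1,\dots,m$ in non-increasing order of efficiency\;\label{line:sort}
For $j=0,\dots,m$, put $P_j=\{1,\dots,j\}$ and $V_j=L\cup P_j$\;
Find the smallest $k\in\{0,\dots,m\}$ with $g(V_k)\geq g(V)-\theta c$\;\label{line:stop}
Find a set $R\subseteq L$ that attains the maximum in~\eqref{eq:g} for $U=V_k$\;
\Return $R\cup\{j : 1\leq j<k\}$\;\label{line:return}
\end{algorithm}

The index $k$ exists because $V_m=V$, and ties for $R$ may be broken by any fixed rule.
Since $g(V_0)\leq\dots\leq g(V_m)$, every small item $j$ satisfies
\begin{align}
    j\text{ is in the output}\iff \theta c<g(V)-g(V_j).\label{eq:rule}
\end{align}
The point of the construction is that $R$ does not appear in this condition.

\subsection{Approximation Ratio}

The minimality of $k$ guarantees that $R$ leaves room for the chosen small items.

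\begin{lemma}\label{lem:approx}
The output $S$ of Algorithm~\ref{alg:main} is always feasible and satisfies $v(S)\geq(1-9\epsilon)\OPT(V)$.
\end{lemma}
\begin{proof}
Let $B=W-w(R)\geq 0$, so that $g(V_k)=\hat v(R)+\FOPT(P_k,B)$.
Suppose that $S$ is infeasible. Then $k\geq 1$ and $w(P_{k-1})>B$, so the greedy solution for $(P_k,B)$ does not use item $k$.
By Lemma~\ref{lem:greedy},
\[
    g(V_{k-1})\geq\hat v(R)+\FOPT(P_{k-1},B)=\hat v(R)+\FOPT(P_k,B)=g(V_k),
\]
which contradicts the minimality of $k$.

As for the value, we have
\[
    v(S)\geq v(R)+v(P_k)-c\geq g(V_k)-c\geq g(V)-2c\geq(1-9\epsilon)\OPT(V).
\]
The first inequality holds because $S$ is $R\cup P_k$ with at most one small item removed.
The second uses $\hat v(R)\leq v(R)$ and $\FOPT(P_k,B)\leq v(P_k)$, and the third uses Line~\ref{line:stop} and $\theta\leq 1$.
The last follows from~\eqref{eq:sandwich} and $c\leq 2\epsilon F\leq 4\epsilon\cdot\OPT(V)$.
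\end{proof}

\subsection{Average Sensitivity}

The average sensitivity is at most $1$ if $n=1$, so assume $n\geq 2$.
Let $S(c,\theta)$ and $S^i(c,\theta)$ be the sets returned by Lines~\ref{line:sort}--\ref{line:return} on $V$ and $V\setminus\{i\}$, respectively, for given $c>0$ and $\theta\in[0,1]$.
We begin with two runs that share their parameters.

\begin{lemma}\label{lem:fixed}
For every fixed $c\geq\epsilon F$, we have
\[
    \frac{1}{n}\sum_{i\in V}\E_{\theta}\bigl|S(c,\theta)\triangle S^i(c,\theta)\bigr|\leq 4\epsilon^{-1}+1.
\]
\end{lemma}
\begin{proof}
In either output, the large items form a feasible subset of $V$, so there are at most $F/c\leq\epsilon^{-1}$ of them.
Thus the large items and the deleted item itself contribute at most $2\epsilon^{-1}+1$ to the left-hand side.

Now fix a small item $j$, and let $i\neq j$.
The two runs classify, round, and order their common items identically, so they use the same function $g$.
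By~\eqref{eq:rule}, the run on $V$ outputs $j$ if and only if $\theta c<g(V)-g(V_j)$, and the run on $V\setminus\{i\}$ outputs $j$ if and only if $\theta c<g(V\setminus\{i\})-g(V_j\setminus\{i\})$.
These two cutoffs do not depend on $\theta$, and they differ by $\partial_i g(V)-\partial_i g(V_j)$.
As $\theta c$ is uniform on $[0,c]$, we obtain
\[
    \sum_{i\neq j}\Pr_{\theta}\bigl[j\in S(c,\theta)\triangle S^i(c,\theta)\bigr]
    \leq\sum_{i\neq j}\frac{|\partial_i g(V)-\partial_i g(V_j)|}{c}
    \leq\frac{g(V)+g(V_j)}{c}
    \leq\frac{2F}{c}\leq 2\epsilon^{-1},
\]
where the second inequality is Lemma~\ref{lem:deletion} applied to $V$ and to $V_j$, and the third is~\eqref{eq:sandwich}.
Summing over the at most $n$ small items $j$ and dividing by $n$ gives the remaining $2\epsilon^{-1}$.
\end{proof}

Next we show that the two runs can usually share the threshold.
Let $c$ and $c^i$ be the thresholds drawn in Line~\ref{line:sample} on $V$ and $V\setminus\{i\}$, respectively.

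\begin{lemma}\label{lem:threshold}
There are couplings of $c$ with $c^i$, one for each $i\in V$, such that $\sum_{i\in V}\Pr[c\neq c^i]\leq 2$.
\end{lemma}
\begin{proof}
Let $F^i=\FOPT(V\setminus\{i\})$, so that $0<F^i\leq F$.
At every point $z$ with $\epsilon F\leq z\leq 2\epsilon F^i$, the density $1/(\epsilon F^i)$ of $c^i$ is at least the density $1/(\epsilon F)$ of $c$.
Hence we can couple them so that $c^i=c$ whenever $c\leq 2\epsilon F^i$. Then
\[
    \sum_{i\in V}\Pr[c\neq c^i]\leq\sum_{i\in V}\frac{2\epsilon F-2\epsilon F^i}{\epsilon F}=\frac{2}{F}\sum_{i\in V}\partial_i\FOPT(V)\leq 2,
\]
where the last inequality is Lemma~\ref{lem:deletion} for $h=\FOPT$.
\end{proof}

\begin{lemma}\label{lem:sensitivity}
Algorithm~\ref{alg:main} has average sensitivity at most $4\epsilon^{-1}+3$.
\end{lemma}
\begin{proof}
For each $i$, couple $c$ and $c^i$ as in Lemma~\ref{lem:threshold}, and give both runs the same $\theta$, independent of $(c,c^i)$.
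Two subsets of $V$ differ in at most $n$ items, so
\[
    \EM(\mathcal{A},\mathcal{A}^i)\leq\E\bigl|S(c,\theta)\triangle S^i(c^i,\theta)\bigr|
    \leq n\Pr[c\neq c^i]+\E_{c}\E_{\theta}\bigl|S(c,\theta)\triangle S^i(c,\theta)\bigr|.
\]
Averaged over $i$, the first term is at most $2$ by Lemma~\ref{lem:threshold}, and the second is at most $4\epsilon^{-1}+1$ by Lemma~\ref{lem:fixed}.
\end{proof}

\subsection{Time Complexity}

All the required values of $g$ can be read off a single table, that of Ibarra and Kim~\cite{IK75}.

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:main} can be implemented in $O(n\log n+n\epsilon^{-2})$ time.
\end{lemma}
\begin{proof}
Sorting the items and computing $F$ take $O(n\log n)$ time.
Every feasible $R\subseteq L$ has $\hat v(R)=t\epsilon c$ for an integer $t$ with $0\leq t\leq F/(\epsilon c)\leq\epsilon^{-2}$.
For each integer $0\leq t\leq\epsilon^{-2}$, let $M(t)$ be the least weight of a subset of $L$ with rounded value $t\epsilon c$, or $\infty$ if there is none.
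To compute $M$, start with $M(0)=0$ and all other entries $\infty$. Then, for each $i\in L$ in turn, update all entries simultaneously by
\[
    M(t)\leftarrow\min\Bigl\{M(t),\ M\Bigl(t-\frac{\hat v(i)}{\epsilon c}\Bigr)+w(i)\Bigr\},
\]
where entries with negative index are $\infty$.
This takes $O(n\epsilon^{-2})$ time.

Among sets of equal rounded value, a lightest one is best in~\eqref{eq:g}. Therefore
\[
    g(V_j)=\max_{t:\,M(t)\leq W}\bigl(t\epsilon c+\FOPT(P_j,W-M(t))\bigr).
\]
For each $t$, one greedy pass over the small items gives $\FOPT(P_j,W-M(t))$ for all $j$, by Lemma~\ref{lem:greedy}.
So we find $g(V_0),\dots,g(V_m)$, and hence $k$, in $O(n\epsilon^{-2})$ time.
We recover $R$ by tracing the updates back from a maximizing $t$ for $j=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main} with $\epsilon/9$ in place of $\epsilon$.
The three guarantees are then given by Lemmas~\ref{lem:approx}, \ref{lem:sensitivity}, and~\ref{lem:time}.
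\end{proof}

\begin{thebibliography}{10}

\bibitem{Dan57}
George~B. Dantzig.
\newblock Discrete-variable extremum problems.
\newblock {\em Operations Research}, 5(2):266--277, 1957.

\bibitem{DR14}
Cynthia Dwork and Aaron Roth.
\newblock The algorithmic foundations of differential privacy.
\newblock {\em Foundations and Trends in Theoretical Computer Science}, 9(3--4):211--407, 2014.

\bibitem{GP26}
Michel~X. Goemans and Yuchong Pan.
\newblock A better-than-$3$ approximation algorithm for demand matching via knapsack intersection {LP} and contention resolution.
\newblock arXiv:2609.17932, 2026.

\bibitem{IK75}
Oscar~H. Ibarra and Chul~E. Kim.
\newblock Fast approximation algorithms for the knapsack and sum of subset problems.
\newblock {\em Journal of the ACM}, 22(4):463--468, 1975.

\bibitem{KY22dp}
Soh Kumabe and Yuichi Yoshida.
\newblock Average sensitivity of dynamic programming.
\newblock In {\em ACM-SIAM Symposium on Discrete Algorithms}, pages 1925--1961, 2022.

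\bibitem{KY22}
Soh Kumabe and Yuichi Yoshida.
\newblock Average sensitivity of the knapsack problem.
\newblock In {\em European Symposium on Algorithms}, 2022.
\newblock Full version: arXiv:2405.13343, 2024.

\bibitem{MT07}
Frank McSherry and Kunal Talwar.
\newblock Mechanism design via differential privacy.
\newblock In {\em IEEE Symposium on Foundations of Computer Science}, pages 94--103, 2007.

\bibitem{MY19}
Shogo Murai and Yuichi Yoshida.
\newblock Sensitivity analysis of centralities on unweighted networks.
\newblock In {\em The World Wide Web Conference}, pages 1332--1342, 2019.

\bibitem{VY21}
Nithin Varma and Yuichi Yoshida.
\newblock Average sensitivity of graph algorithms.
\newblock In {\em ACM-SIAM Symposium on Discrete Algorithms}, pages 684--703, 2021.

\bibitem{Von10}
Jan Vondr{\'a}k.
\newblock A note on concentration of submodular functions.
\newblock arXiv:1005.2791, 2010.

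\end{thebibliography}

\end{document}
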